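\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ed}{\stackrel{\mathrm{def}}{=}}

\title{String Reconstruction from Erroneous Substring Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary string of length $n$ is to be recovered from the multiset of its substring compositions after an adversary has altered some of them. We determine, up to logarithmic factors and for every amount of redundancy, how many errors can be corrected. With $r$ redundant bits the answer is
\[
n\,r^{3/4}+n^{3/4}\,r^{5/4}.
\]
At the two ends of the range we find the exact order. Without any coding, all but an exponentially small fraction of strings can be recovered up to reversal from $\Omega(n)$ errors. At any fixed rate below one, explicit codes correct $\Omega(n^2)$ errors in polynomial time. The best earlier codes used $O(t+\log n)$ redundant bits for $t$ errors, and therefore reached only $t=O(n)$.
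\end{abstract}

\section{Motivation}
A polymer made of two kinds of monomers stores a binary string. A tandem mass spectrometer reads it by breaking many copies into fragments and weighing them. Acharya, Das, Milenkovic, Orlitsky and Pan~\cite{ADMOP} idealized this process as follows. The reader learns the \emph{composition} of every substring, namely its numbers of zeros and ones, but neither the order of its bits nor its location. They determined the lengths at which this identifies every string up to reversal, and ended by asking whether errors can be tolerated.

Real spectra are noisy, and this question has driven much of the later work on polymer-based storage. There is reason for optimism, since the readout uses $\binom{n+1}{2}$ compositions to describe only $n$ bits. Yet the exact theory rests on factoring a polynomial, and a single wrong composition can destroy the factorization. The known codes spend at least a constant number of bits on each error, so they correct only a vanishing fraction of the readout.

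We show that far more is possible. A linear number of errors can be corrected essentially for free, and beyond that point each redundant bit pays for polynomially many errors.

\section{Definitions and results}
Let $\cS_s$ be the multiset of compositions of the nonempty substrings of $s\in\{0,1\}^n$, and let $s^*$ be the reversal of $s$, so that $\cS_{s^*}=\cS_s$. An \emph{error} replaces one composition by another of the same length. The \emph{distance}
\[
d(s,s')\ed|\cS_s\setminus\cS_{s'}|
\]
is the number of errors needed to turn $\cS_s$ into $\cS_{s'}$. For example, $0011$ and $0101$ have the same compositions of lengths 1, 3 and 4, while at length 2 they have $\{0^2,01,1^2\}$ and $\{01,01,01\}$. Their distance is 2.

A \emph{code} is a subset of $\{0,1\}^n$, and its \emph{redundancy} is $n$ minus the binary logarithm of its size. It corrects $t$ errors iff any two codewords are at distance greater than $2t$. It then also corrects any $2t$ missing or spurious compositions. Let $T(n,r)$ be the largest number of errors corrected by a code of redundancy at most $r$, and put
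\[
L\ed\log_2 n,\qquad \Psi(n,r)\ed n\,r^{3/4}+n^{3/4}\,r^{5/4}.
\]
Throughout, $n$ is sufficiently large.

In Section~\ref{sec:all} we consider uncoded strings. Theorem~\ref{thm:all} gives a constant $\gamma>0$ such that all but a $2^{-\Omega(n)}$ fraction of the strings $s$ satisfy
\[
d(s,s')>\gamma n\qquad\text{for all } s'\notin\{s,s^*\}.
\]
In fact the two multisets differ at more than $\gamma n$ substring lengths, so all compositions of any $\gamma n/2$ lengths may be corrupted. Keeping one string from each reversal pair gives a code that corrects $\Omega(n)$ errors with $1+o(1)$ redundant bits.

Sections~\ref{sec:curved} to~\ref{sec:upper} contain the main result. By Theorems~\ref{thm:lower} and~\ref{thm:upper}, for all $2\le r\le n-1$,
\[
\frac{\Psi(n,r)}{L^{58}}\;\le\; T(n,r)\;\le\;L^2\,\Psi(n,r).
\]
We have not tried to optimize the powers of $L$. Equivalently, up to such powers, the least redundancy that corrects $t$ errors is
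\[
(t/n)^{4/3}\quad\text{for } n\le t\le n^{11/8},
\qquad\qquad
t^{4/5}/n^{3/5}\quad\text{for } n^{11/8}\le t\le n^2/L^{58}.
\]
For example, $n^{3/2}$ errors cost about $n^{3/5}$ bits.

These codes are not explicit. In Section~\ref{sec:alg} we give explicit codes of any fixed rate below one that correct $\Omega(n^2)$ errors, a constant fraction of the readout, in polynomial time.

\section{Relation to other work}
Our error model is the general, or ``symmetric'', model of Pattabiraman, Gabrys and Milenkovic~\cite{PGM,GPM}. They constructed codes for $t$ errors with redundancy $O(t^2\log n)$ and decoding time $O(n^3)$, and codes with redundancy $O(t+\log n)$ and decoding time $n^{O(t)}$. The latter is the smallest redundancy we have found in the literature, and we know of no earlier converse that grows with $t$.

Banerjee, Wachter-Zeh and Yaakobi~\cite{BWY} gave codes for certain patterns of lengths whose compositions are all lost. Theorem~\ref{thm:all} allows any $\gamma n$ lengths to be lost. Gupta and Mahdavifar~\cite{GM} improved the error-free codes and their decoding. Ye and Elishco~\cite{YE} and Chen~\cite{Chen} studied partial readouts, such as those consisting of prefixes and suffixes only.

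Reconstruction from substring compositions is a form of the turnpike problem, and of phase retrieval. Kogler~\cite{K} recently proved that almost every 0-1 sequence is determined up to reversal by its exact autocorrelation. The corresponding error-free question for compositions was raised in~\cite{ADMOP} and is a special case of Theorem~\ref{thm:all}, whose point is that it survives errors. Our proof reveals strings from both ends, as the backtracking algorithm of~\cite{ADMOP} does. Like Kogler's proof, it gains a factor $3/4$ at many steps and uses a triangular system. His argument starts from a factorization modulo 2, which errors destroy, so we count pairs of strings directly.

Our codewords begin with a run of zeros and end with a run of ones. Such runs appear in~\cite{PGM}. We use them as a known reference signal, an idea from holographic phase retrieval~\cite{BSLLC}. We also need an anticoncentration estimate, which we derive from Talagrand's inequality~\cite{T}. Estimates of a similar kind were proved by Mendelson and Paouris~\cite{MP}.

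\section{Simple near-confusions}
Flipping the last bit of a string changes only the compositions of its $n$ suffixes. It also changes the weight, so it does not produce the reversal. Every string is therefore within distance $n$ of an essentially different one, and the linear bound for uncoded strings has the best possible order.

Exchanging two adjacent unequal bits also changes at most $n$ compositions. One might therefore expect $r$ redundant bits to correct about $nr$ errors. The following heuristic, which the proofs do not use, explains why the truth is smaller.

A code of redundancy $r$ has two words that differ only in a window of about $r$ bits. Suppose they differ by such exchanges. At each length, about $r$ substrings then gain or lose a one. If their weights are spread over $\Lambda$ values, most of the changes cancel and about $\sqrt{r\Lambda}$ remain. In a random string, $\Lambda\approx\sqrt r$. The code can increase $\Lambda$ to about $\epsilon r$ by letting the density of ones vary by $\epsilon$ along the string, but this costs $\epsilon^2n$ bits, so $\epsilon\approx\sqrt{r/n}$. The two values of $\Lambda$ give the two terms of $\Psi$.

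\section{Polynomial representation}
Let $b_i=s_1+\dots+s_i$ and $z_i=(i,b_i)$ for $0\le i\le n$. Primed symbols refer to a second string $s'$. We identify a composition with the pair (length, weight), so the substring with \emph{endpoints} $i<j$ has composition $z_j-z_i$. The compositions of length $\ell$ are recorded by
\[
S_\ell(q)\ed\sum_{i=0}^{n-\ell}q^{\,b_{i+\ell}-b_i}.
\]
In the notation of~\cite{ADMOP}, this is the coefficient of $x^\ell$ in $P_s(x,qx)P_s(1/x,1/(qx))$. Put $D_\ell=S_\ell-S'_\ell$, and let $D$ be the vector of all coefficients of $D_1,\dots,D_n$, indexed by compositions. Then
\[
2\,d(s,s')=\|D\|_1=\sum_\ell\|D_\ell\|_1 .
\]
The \emph{disagreement set} of the pair is $A\ed\{i: b_i\ne b'_i\}$.

An even index $0<j<n$ is a \emph{site} of $s$ if $s_j\ne s_{j+1}$. \emph{Swapping} at $j$ exchanges these two bits. It changes $b_j$ by one and preserves all other prefix weights and the set of sites. A set $J$ of sites generates a \emph{cube} of $2^{|J|}$ strings, which we index by $\xi\in\{\pm1\}^J$ through $b_j=b_{j-1}+(1+\xi_j)/2$.

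A site $j$ of $s$ is \emph{common} to $s$ and $s'$ if $j-1,j,j+1\notin A$. Swapping there in both strings preserves $b'-b$. A set of common sites thus generates a cube of pairs, on which $D$ is affine.

\begin{lem}\label{lem:affine}
On the cube of pairs generated by a set $J$ of common sites, $D=y+V\xi$ for a fixed vector $y$ and matrix $V$. The length-$\ell$ part of column $j$ of $V$ is
\[
\tfrac12(q-1)\,q^{b_{j-1}}\bigl(q^{-b_{j-\ell}}-q^{-b'_{j-\ell}}\bigr)
+\tfrac12(q^{-1}-1)\,q^{-b_{j-1}}\bigl(q^{b_{j+\ell}}-q^{b'_{j+\ell}}\bigr),
\]
where the first term is omitted unless $j-\ell\in A$, and the second unless $j+\ell\in A$.
\end{lem}
\begin{proof}
A substring with no endpoint in $A$ has the same composition in both strings. Any other substring has at most one endpoint in $J$. Now substitute $q^{\pm b_j}=\frac12q^{\pm b_{j-1}}\bigl[(q^{\pm1}+1)+\xi_j(q^{\pm1}-1)\bigr]$.
\end{proof}

We will twice use the following \emph{counting principle}. Suppose that objects are built by successive choices, and that the number of options at each step is at most a bound determined by the earlier choices. Then at most $B$ objects have a product of bounds that is at most $B$. Indeed, choosing uniformly at every step reaches each of them with probability at least $1/B$.

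\section{Reconstruction of almost all strings}\label{sec:all}
Let $m=\lfloor n/2\rfloor$. For $0\le k\le m$, let
\[
X_k=b_{n-k},\qquad Y_k=b_n-b_k,\qquad g_k=|X_k-Y_k|.
\]
Thus $X_k$ and $Y_k$ are the weights of the prefix and suffix of length $n-k$. Each decreases by 0 or 1 when $k$ increases by one, the two sequences determine $s$, and reversal exchanges them. Since $X_0=Y_0=b_n$, for $1\le k\le m$ we have
\begin{equation}\label{eq:peel}
S_{n-k}=q^{X_k}+q^{Y_k}+\sum_{0<i<k}q^{X_{k-i}+Y_i-b_n}.
\end{equation}
A \emph{level} $k\in\{1,\dots,m\}$ is \emph{matched} in the pair $(s,s')$ if $\{X_k,Y_k\}=\{X'_k,Y'_k\}$ as multisets.

Let $\eta=10^{-4}$, let $\gamma\le\eta$ be a small positive constant, and let $h$ be the binary entropy function. Call $s$ \emph{typical} if
\begin{description}
\item[T1] $g_k\le2$ for at most $\gamma n$ values of $k$, and
\item[T2] at least $n/10$ sites $j$ satisfy $2\le n-j\le m-1$.
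\end{description}

\begin{lem}\label{lem:typical}
All but a $2^{-\Omega(n)}$ fraction of the strings are typical.
\end{lem}
\begin{proof}
For a uniform string, $X_k-Y_k$ is a lazy simple random walk. Given its past, it visits $[-2,2]$ an expected $O(\sqrt\lambda)$ times in the next $\lambda$ steps. Choose a constant $\lambda$ for which this is at most $\gamma\lambda/2$. Azuma's inequality, applied to consecutive groups of $\lambda$ steps, gives T1. The number of sites in T2 is binomial with mean $n/8-O(1)$.
\end{proof}

Call $(s,s')$ \emph{bad} if $s$ is typical, $s'\notin\{s,s^*\}$, and the set $F=\{\ell:D_\ell\neq0\}$ has at most $\gamma n$ elements. There are at most $2^{h(\gamma)n}$ possible sets $F$.

\begin{lem}\label{lem:many}
If $\gamma$ is small enough, at most $2^{n-\Omega(n)}$ bad pairs have more than $\eta n$ unmatched levels.
\end{lem}
\begin{proof}
Fix $F$, $b_n$ and $b'_n$, and choose $(X_k,Y_k,X'_k,Y'_k)$ for $k=1,\dots,m$ in turn. There are at most 16 options at each level. Call level $k$ \emph{free} if $n-k\in F$ or $g_{k-1}\le1$. A bad pair has at most $2\gamma n$ free levels.

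At any other level, \eqref{eq:peel} shows that the earlier choices determine
\[
G=q^{X_k}+q^{Y_k}-q^{X'_k}-q^{Y'_k}.
\]
Each of the four options for $(X'_k,Y'_k)$ then determines the multiset $\{X_k,Y_k\}$. It also determines the ordered pair, because $g_{k-1}\ge2$ fixes which of the two is larger. So there are at most four options.

The level is unmatched iff $G\ne0$. In that case some $q^c$ has a negative coefficient in $G$, as $G(1)=0$. Then $X'_k=c$ or $Y'_k=c$, which leaves at most three options. By the counting principle, the number of pairs is at most
\[
2^{h(\gamma)n}(n+1)^2\cdot4^{m}\,4^{2\gamma n}\,(3/4)^{(\eta-2\gamma)n}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:few}
At most $2^{0.99n}$ bad pairs have at most $\eta n$ unmatched levels.
\end{lem}
\begin{proof}
Let $\cP$ be the set of all pairs, bad or not, with at most $\eta n$ unmatched levels and at most $\eta n$ levels where $g_k\le1$. At a matched level with $g_k\ge2$, the pair $(X'_k,Y'_k)$ is determined by $s$ and $X'_{k-1}$. Specifying $s$, $b'_n$, the unmatched levels, and the remaining choices gives
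\[
|\cP|\le2^n(n+1)\,2^{h(\eta)n}\,4^{2\eta n}\le2^{1.002n}.
\]

Take a bad pair as in the statement. At least $(1/10-3\eta-\gamma)n\ge2n/25$ of the sites $j=n-k$ in T2 have $g_k\ge3$ and levels $k-1,k,k+1$ all matched. At such a site, either $X'$ agrees with $X$ at all three levels or $Y'$ does. After possibly reversing $s'$, which costs a factor 2 in the count, the pair therefore has at least $n/25$ common sites in the range of T2.

Let $J$ be the set of all its common sites in that range. The cubes of pairs generated in this way are disjoint or equal. Each lies in $\cP$, because a swap at $n-k$ preserves the equality $X_k=X'_k$, leaves $Y$ and $Y'$ unchanged, and changes $g_k$ by at most one.

Fix such a cube. Its disagreement set is nonempty, say with minimum $a_0$ and maximum $a_1$. By Lemma~\ref{lem:affine}, if $j\ne(a_0+a_1)/2$, the largest length at which column $j$ is nonzero is
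\[
\ell_j=\max\{j-a_0,\;a_1-j\}.
\]
These lengths are distinct on each side of the midpoint, hence on a set $J'\subseteq J$ with $|J'|\ge(|J|-1)/2$. Fix $F$ and all coordinates of $\xi$ except those $j\in J'$ with $\ell_j\notin F$. The equations $D_{\ell_j}=0$, taken in decreasing order of $\ell_j$, determine the remaining coordinates. So the fraction of bad pairs in the cube is at most
\[
2^{h(\gamma)n}\,2^{\gamma n-(n/25-1)/2}\le2^{-0.018n}.
\]
Multiplying by $2|\cP|$ proves the lemma.
\end{proof}

Every typical string for which the following conclusion fails belongs to a bad pair, so the three lemmas prove it.

\begin{thm}\label{thm:all}
There is a constant $\gamma>0$ such that all but a $2^{-\Omega(n)}$ fraction of the strings $s\in\{0,1\}^n$ have the following property. For every $s'\notin\{s,s^*\}$, the multisets $\cS_s$ and $\cS_{s'}$ differ at more than $\gamma n$ substring lengths.
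\end{thm}

\section{Curved strings}\label{sec:curved}
To correct more errors, we use strings whose density of ones rises slowly from left to right. In this section and the next, fix $1\le\rho\le n/L^{46}$ and put
\[
t=\Psi(n,\rho)\le2\rho n,\qquad \delta=L^{-10},\qquad \Delta=\lceil\rho L^{11}\rceil,\qquad \epsilon=L^{22}\sqrt{\rho/n},\qquad \lambda=\lceil L^2\rceil .
\]
Note that $\epsilon\le1/L$ and $\lambda\le\Delta\le\delta n$. Define
\[
p_i=\frac12+\epsilon\Bigl(\frac{i-1/2}{n}-\frac12\Bigr),\qquad
\beta_i=p_1+\dots+p_i=\frac{(1-\epsilon)i}{2}+\frac{\epsilon i^2}{2n},
\]
so that $p_{n+1-i}=1-p_i$ and
\begin{equation}\label{eq:convex}
\beta_{i+\ell}-\beta_i=\beta_\ell+\epsilon i\ell/n.
\end{equation}
Let $\cM=\{\Delta,\dots,n-\Delta\}$. For $v=(\ell,c)$ with $\ell\ge1$, let
\[
O_v=\{i:\ i,\,i+\ell\in\cM,\ z_{i+\ell}-z_i=v\}.
\]
Call a string \emph{curved} if it has the following properties.
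\begin{description}
\item[C1] It begins with $0^\Delta$ and ends with $1^\Delta$. These two runs are its \emph{frames}.
\item[C2] $|(b_j-b_i)-(\beta_j-\beta_i)|\le L\sqrt{j-i}$ for all $i<j$ in $\cM$.
\item[C3] For every $v=(\ell,c)$ and $k\le\ell$, any $k$ consecutive indices include at most $L^2\sqrt k$ elements of $O_v$.
\item[C4] A substring of length $\lambda$ that lies outside the frames occurs nowhere else in the string.
\item[C5] It has at least $n/20$ sites below $n/4$ and at least $n/20$ sites above $3n/4$.
\end{description}

\begin{lem}\label{lem:size}
There is a set $\cG$ of $2^{n-O(\rho L^{44})}$ curved strings, all of the same weight.
\end{lem}
\begin{proof}
Fix the frames and draw the other bits independently with $\Pr(s_i=1)=p_i$. Properties C2 and C5 hold with probability $1-o(1)$ by Hoeffding's inequality.

For C3, fix $\ell$, $k\le\ell$ and a starting index, and follow $b_{i+\ell}-b_i$ over $k$ consecutive indices with $i,i+\ell\in\cM$. Its increments $s_{i+\ell+1}-s_{i+1}$ involve distinct bits and are independent. A sum of $k'$ of them takes any given value with probability $O(1/\sqrt{k'})$. So from any time on, the expected number of returns to the current value is $O(\sqrt k)$. By Markov's inequality, applied again after every $O(\sqrt k)$ returns, the initial value is taken more than $L^2\sqrt k$ times with probability $2^{-\Omega(L^2)}$. A union bound gives C3.

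For C4, fix two different windows of length $\lambda$, the first outside the frames. Reveal the bits in the direction in which each bit of the first window comes after its counterpart in the second. The windows agree with probability at most $(3/4)^\lambda$, and a union bound applies.

Finally, a string has probability at most $2^{-n+2\Delta}e^{Z}$, where $Z=\sum(2s_i-1)(2p_i-1)$ is summed over the random bits. The mean and variance of $Z$ are at most $\epsilon^2n$, so $Z\le3\epsilon^2n$ with probability at least $3/4$. Hence at least $2^{n-2\Delta-1}e^{-3\epsilon^2n}$ strings are curved. Keep those of the most frequent weight.
\end{proof}

Two strings of $\cG$ have their disagreement set and all their sites in $\cM$. The next lemma shows what the curvature achieves: no long composition is very frequent.

\begin{lem}\label{lem:mult}
In a curved string, every $v=(\ell,c)$ with $\ell\geq1$ has $|O_v|\le2L^2n/\sqrt\ell$. If $\ell\ge n/4$, then also $|O_v|=O(L^3/\epsilon)$.
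\end{lem}
\begin{proof}
For the first bound, cover $\cM$ by at most $2n/\ell$ intervals of $\ell$ indices and apply C3. For the second, let $i<i'$ lie in $O_v$. Then $b_{i'}-b_i=b_{i'+\ell}-b_{i+\ell}$, so C2 and \eqref{eq:convex} give $\epsilon(i'-i)/4\le2L\sqrt{i'-i}$. Thus $O_v$ lies in an interval of $O(L^2/\epsilon^2)$ indices. Cut it into at most five intervals of at most $\ell$ indices and apply C3.
\end{proof}

\section{Lower bound on $T(n,r)$}\label{sec:lower}
Call an ordered pair of strings \emph{close} if their distance is at most $t$. We show that $\cG$ has few close pairs. Pairs with a large disagreement set are handled with the frames, and pairs with a smaller one are handled with random swaps.

Draw $s$ as the lattice path through the points $(i-b_i,b_i)$. Let $\alpha_c$ be its number of points in row $c$, and $\bar\alpha_a$ its number of points in column $a$.

\begin{lem}\label{lem:rows}
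There is an absolute constant $C$ with the following property. At most $2^{n-1}$ close pairs of strings of equal weight that satisfy C1 and C2 have $\sum_c|\alpha_c-\alpha'_c|>C\delta n$. The same holds for columns.
\end{lem}
\begin{proof}
Reversing and complementing both strings preserves the hypotheses and exchanges rows with columns, so it suffices to treat rows.

Some residue class modulo $\Delta+1$ has $\sum\|D_\ell\|_1\le2t/\Delta$, where $\ell$ runs over the class. For each $\ell$ in this class with $\delta n<\ell\le n-\Delta$, form the \emph{block} $\{\ell,\dots,\ell+\Delta\}$. The blocks cover all indices except an initial segment of at most $\delta n+\Delta+1$ indices and a final segment within the right frame. Specify in advance the class, its polynomials $D_\ell$, the common weight, and $b$ and $b'$ on the initial segment. The number of ways to do so is at most
\[
(\Delta+1)\,(3n^2)^{2t/\Delta}\,(n+1)\,4^{\delta n+\Delta+1}=2^{O(\delta n)}.
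\]
The weight determines $b$ and $b'$ on the final segment.

Now choose $b$ and $b'$ block by block, from right to left. We claim that on reaching the block $B=\{\ell,\dots,\ell+\Delta\}$ we already know
\[
H_B\ed\sum_{i\in B}\bigl(q^{b_i}-q^{b'_i}\bigr).
\]
Since $b_0=\dots=b_\Delta=0$,
\[
S_\ell=\sum_{i\in B}q^{b_i}+\sum_{\Delta<i\le\delta n}q^{b_{i+\ell}-b_i}+\sum_{i>\delta n}q^{b_{i+\ell}-b_i},
\]
where always $i+\ell\le n$ in the last two sums. The middle sum is known. By C1 and C2, every substring weight $b_j-b_i$ is within $W=2\Delta+L\sqrt n$ of $\beta_j-\beta_i$. The exponents in the first sum are therefore at most $\beta_\ell+W+\Delta$. By \eqref{eq:convex}, those in the last are at least $\beta_\ell+\epsilon\delta^2n-W$. This is larger, because $\epsilon\delta^2n=L^2\sqrt{\rho n}>2W+\Delta$. The same holds for $s'$. Subtracting the middle sums from $D_\ell$ and keeping the exponents up to $\beta_\ell+W+\Delta$ thus gives $H_B$.

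Consider the coefficientwise minimum of $\sum_{i\in B}q^{b_i}$ and $\sum_{i\in B}q^{b'_i}$. Its support is an interval, and its coefficients sum to $\Delta+1-\|H_B\|_1/2$. Hence it has at most $(n+1)2^{\Delta+1-\|H_B\|_1/2}$ possible values. Together with $H_B$ it determines both sums, and therefore the nondecreasing sequences $b$ and $b'$ on $B$.

There are at most $n/\Delta$ blocks, and $(n+1)^{n/\Delta}=2^{O(\delta n)}$. By the counting principle, at most $2^{n+O(\delta n)-x/2}$ pairs have $\sum_B\|H_B\|_1\ge x$. The lemma follows because $\sum_c|\alpha_c-\alpha'_c|\le\sum_B\|H_B\|_1+O(\delta n)$.
\end{proof}

Equal row lengths allow one path to be shifted horizontally from the other, and equal column lengths allow a vertical shift. Together they allow neither.

\begin{lem}\label{lem:far}
At most $2^n$ close pairs in $\cG$ have $|A|>n/L^7$.
\end{lem}
\begin{proof}
Call a row or column \emph{faulty} if the two paths have different numbers of points in it. By Lemma~\ref{lem:rows}, all but $2^n$ close pairs have at most $2C\delta n$ faulty lines. Take such a pair. By C4, neither $0^\lambda$ nor $1^\lambda$ occurs outside the frames.

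Let $\Delta+\lambda\le i\le n-\Delta-\lambda$, and suppose that the points of $s$ with indices $i,\dots,i+\lambda$ lie on no faulty line. Within the rows of these points, the two paths are horizontal translates of each other. So $s_{i+1}\cdots s_{i+\lambda}$ occurs in $s'$ at a place preceded by exactly $b_i$ ones. Using columns, it also occurs at a place preceded by exactly $i-b_i$ zeros. The first occurrence lies outside the frames, since $b_i\ge1$ and at least $\Delta$ ones follow it. By C4 the two occurrences coincide, and hence $b'_i=b_i$.

A line contains at most $\lambda$ points with indices in $\cM$, and these indices are consecutive. Each faulty line therefore excludes at most $2\lambda$ values of $i$. So $|A|\le4C\lambda\delta n+2\lambda\le n/L^7$.
\end{proof}

For the remaining pairs we use the following estimate, proved in Appendix~\ref{sec:app}. Here $\|\cdot\|_F$ is the Frobenius norm.

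\begin{lem}\label{lem:ball}
Let $V\neq0$ be a real matrix with at most $2n^2$ rows, each of Euclidean norm at most $\mu$. Let $\xi$ be a uniform vector of signs. Then for every vector $y$,
\[
\Pr\Bigl(\|y+V\xi\|_1\le\frac{\|V\|_F^2}{4\mu L}\Bigr)\le3\exp\Bigl(-\frac{\|V\|_F^4}{4096\,\|V^{\mathsf T}V\|_F^2}\Bigr).
\]
\end{lem}

The next lemma bounds the quantities that appear in this estimate.

\begin{lem}\label{lem:matrix}
Let $s$ be curved, let $A,J\subseteq\cM$, and put $u=|A|$. Let $M$ be the 0-1 matrix with rows indexed by $v=(\ell,c)$ with $\ell\ge n/4$, and columns indexed by $j\in J$, in which $M_{v,j}=1$ iff $v=z_j-z_a$ for some $a\in A$. Then
\begin{enumerate}
\item[(a)] every row sum of $M$ is $O(L^3/\epsilon)$;
\item[(b)] the squares of the row sums add up to $O(L^2nu^{3/2})$;
\item[(c)] $\|M^{\mathsf T}M\|_F^2=O(L^5nu^2)$.
\end{enumerate}
The same holds with $z_a-z_j$ in place of $z_j-z_a$.
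\end{lem}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:mult}.

Write $\langle x\rangle=\max\{|x|,1\}$. The entry $(M^{\mathsf T}M)_{jj'}$ is at most the number of pairs $a,a'\in A$ with $z_a-z_{a'}=z_j-z_{j'}$. By Lemma~\ref{lem:mult}, a given pair $(a,a')$ arises from at most $2L^2n\langle a-a'\rangle^{-1/2}$ pairs $(j,j')$. The sum in (b) is the sum of the entries of $M^{\mathsf T}M$, so it is at most
\[
2L^2n\sum_{a,a'\in A}\langle a-a'\rangle^{-1/2}=O(L^2nu^{3/2}).
\]

In the same way, $\|M^{\mathsf T}M\|_F^2\le2L^2n\sum\langle a-a'\rangle^{-1/2}$, where now the sum is over all $a,a',e,e'\in A$ with $z_a-z_{a'}=z_e-z_{e'}$. This relation is preserved by exchanging $a'$ and $e$. At the cost of a factor 2, we may therefore keep only the terms with $|a-a'|\le|a-e|$.

Fix $a$ and $e$. Then $a'$ determines $e'$, and $z_{e'}-z_{a'}=z_e-z_a$. If $a=e$ there is one term. Otherwise, for $1\le k\le|a-e|$, C3 allows at most $3L^2\sqrt k$ choices of $a'$ with $|a-a'|\le k$. Summing over dyadic ranges of $|a-a'|$ gives $O(L^3)$. There are $u^2$ pairs $(a,e)$, and (c) follows.
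\end{proof}

\begin{lem}\label{lem:near}
At most $2^n$ close pairs in $\cG$ have $\rho L^4\le|A|\le n/L^7$.
\end{lem}
\begin{proof}
Fix the sequence $b'-b$. This fixes $A$ and $u=|A|$, and makes $s'$ a function of $s$. For each $u$ there are at most $n^{3u}$ such sequences.

Suppose that at least half of $A$ lies in $[0,n/2]$, and let $J$ be the set of common sites above $3n/4$. In the other case use the common sites below $n/4$, and argue identically with the second term of Lemma~\ref{lem:affine} in place of the first. The cubes generated by $J$ partition the pairs with the given $b'-b$, and together they contain at most $2^n$ pairs. Consider a cube that contains a pair $(s,s')$ of strings in $\cG$. By C5, $|J|\ge n/20-3u\ge n/25$.

Take $V$ from Lemma~\ref{lem:affine} and keep only the rows of length $\ell\ge n/4$. Since $j+\ell>n$, only the first term of that lemma appears. Its nonzero coefficients have absolute value $1/2$ or $1$. Each $j\in J$ and $a\in A\cap[0,n/2]$ give a nonzero entry at length $j-a$. So if $k_v$ is the number of nonzero entries in row $v$, then
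\[
\sum_vk_v\ge nu/50.
\]

Let $M$ and $M'$ be the matrices of Lemma~\ref{lem:matrix} for $s$ and $s'$. Shifting the weights that index their rows by $-1$, $0$ and $1$ gives six matrices, whose sum dominates $|V|$ entrywise. Hence
\[
\max_vk_v=O(L^3/\epsilon),\qquad \sum_vk_v^2=O(L^2nu^{3/2}),\qquad \|V^{\mathsf T}V\|_F^2=O(L^5nu^2).
\]
The last bound uses the triangle inequality for the Schatten 4-norm $\|M^{\mathsf T}M\|_F^{1/2}$. By entrywise domination, it remains true if rows of $V$ are deleted.

Delete the rows with $k_v>C'L^2\sqrt u$. For a large constant $C'$ they hold at most $nu/100$ nonzero entries. The remaining matrix, still called $V$, has $\|V\|_F^2\ge nu/400$, and its rows have norm at most
\[
\mu=O\bigl(L^{3/2}\min\{u^{1/4},\epsilon^{-1/2}\}\bigr).
\]
Since $u\ge\rho L^4$ and $\epsilon\ge\sqrt{\rho/n}$,
\[
\frac{\|V\|_F^2}{4\mu L}=\Omega\Bigl(L^{-5/2}\,n\,\bigl(u^{3/4}+u\sqrt\epsilon\bigr)\Bigr)=\Omega\bigl(\sqrt L\,t\bigr)>2t .
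\]
By Lemma~\ref{lem:ball}, the fraction of close pairs in the cube is at most $\exp(-\Omega(n/L^5))$. The total number of sequences $b'-b$ is $2^{O(n/L^6)}$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm:lower}
For $2\le r\le n-1$,
\[
T(n,r)\ge\Psi(n,r)/L^{58}.
\]
\end{thm}
\begin{proof}
If $r<L^{46}$, then $\Psi(n,r)\le2nL^{35}$. Keeping one string from each reversal pair in Theorem~\ref{thm:all} gives a code of redundancy $1+o(1)$ that corrects $\lfloor\gamma n/2\rfloor$ errors, which suffices.

Otherwise take $\rho=r/L^{46}$. At most $2^{n+O(\rho L^5)}$ pairs have $|A|<\rho L^4$, including the pairs $(s,s)$. By Lemmas~\ref{lem:far} and~\ref{lem:near}, the total number $N$ of close pairs in $\cG$ obeys a bound of the same form. By Tur\'an's theorem, $\cG$ contains a code of size at least
\[
|\cG|^2/N\ge2^{n-O(\rho L^{44})}\ge2^{n-r}
\]
in which distinct words are not close. It corrects $\lfloor\Psi(n,\rho)/2\rfloor\ge\Psi(n,r)/L^{58}$ errors.
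\end{proof}

\section{Upper bound on $T(n,r)$}\label{sec:upper}
We now show that every large code has two words between which most of the changes cancel.

\begin{thm}\label{thm:upper}
For $2\le r\le n-1$,
\[
T(n,r)\le L^2\,\Psi(n,r).
\]
\end{thm}
\begin{proof}
Take a code with at least $2^{n-r}$ words, and let $w=\lceil C(r+L)\rceil$ for a large constant $C$. If $w>n/4$, then $\Psi(n,r)=\Omega(n^2)$ and the bound is trivial. Otherwise, split $\{0,\dots,n\}$ into $K$ windows, each of between $w$ and $2w$ consecutive indices. Let $o_k$ be the difference between the largest and smallest values of $b_i-i/2$ in window $k$, and put
\[
\Lambda=\sqrt w+w\sqrt{r/n}.
\]

We first find a cube with many codewords. For a uniform string the $o_k$ are independent. Hoeffding's maximal inequality gives $\Pr(o_k\ge x)\le2e^{-x^2/(4w)}$, so $\EE\,e^{o_k^2/(12w)}\le2$. Therefore
\[
\sum_ko_k^2\le12w(K+r+2)
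\]
except with probability $2^{-r-2}$. Also, every window has at least $w/8$ sites, except with probability $ne^{-\Omega(w)}\le2^{-r-2}$. At least $2^{n-r-1}$ codewords have both properties.

For these codewords the average of the $o_k$ is $O(\Lambda)$, since $K\ge n/(2w)$. Hence some window $I$ has oscillation $O(\Lambda)$ in at least $2^{n-r-1}/n$ of them. The cubes generated by all sites in $I$ partition $\{0,1\}^n$, so these codewords make up at least a $2^{-r-1}/n$ fraction of some cube. Its set $J$ of sites has $w/8\le|J|\le 2w$, and for large $C$ it contains more than $2^{w/16}$ codewords.

On this cube, at most $2w^2$ substrings have both endpoints in $J$. The multiplicities of the compositions of all other substrings form a vector $y+V\xi$. Each index $i\notin J$ contributes a term $\pm\frac12(q^{c+1}-q^c)$ to column $j$, at length $|i-j|$, and at most two such terms have the same length. Thus $\|V\|_F^2\le n|J|\le2nw$.

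The matrix $V$ has $O(n\Lambda)$ nonzero rows. To see this, fix one of the codewords just selected. As $j$ runs over $I$, the weight $b_{j+\ell}-b_j$ stays in an interval whose length is at most $O(\Lambda)$ plus the oscillations of the at most three windows that meet $I+\ell$. Each window is met for at most $4w$ values of $\ell$, and $w\sum_ko_k=O(n\Lambda)$. The same holds for $b_j-b_{j-\ell}$, and swaps change these weights by only $O(1)$.

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $V$, and let $p=\lfloor w/(64L)\rfloor$. Then $\sigma_1^2\le n^2$ and $\sigma_{p+1}^2\le\|V\|_F^2/(p+1)=O(nL)$. Round the coordinates of $\xi$ along the first $p$ right singular vectors down to multiples of $n^{-2}$. There are at most $n^{4p}\le2^{w/16}$ outcomes, so two distinct codewords $\xi,\xi'$ have the same outcome. For them,
\[
\|V(\xi-\xi')\|_2^2\le\sigma_1^2\,p\,n^{-4}+4|J|\,\sigma_{p+1}^2=O(nwL).
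\]
By the Cauchy--Schwarz inequality over the nonzero rows, their distance is at most
\[
O\bigl(\sqrt{n\Lambda}\,\sqrt{nwL}\bigr)+2w^2=O\bigl(\sqrt L\,\Psi(n,w)\bigr)=O\bigl(L^{7/4}\,\Psi(n,r)\bigr).\qedhere
\]
\end{proof}

\section{Reconstruction algorithm}\label{sec:alg}
When a constant fraction of the bits may be redundant, a single long frame lets the decoder read each run length many times.

We use the standard fact that for every $R<1$ there are $\kappa>0$ and binary codes of all large lengths and rate at least $R$ that correct a fraction $\kappa$ of bit errors, with polynomial-time encoding and decoding. Such codes are obtained by concatenating Reed--Solomon codes with good inner codes of logarithmic length~\cite{F}.

\begin{thm}\label{thm:explicit}
For every fixed $\eta>0$ there are codes of redundancy at most $\eta n$ that correct $\Omega(n^2)$ composition errors and can be encoded and decoded in polynomial time.
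\end{thm}
\begin{proof}
We may assume $\eta<1$. For a large even constant $w$, there are $\frac12\binom{w}{w/2}\ge2^k$ blocks of length $w$ and weight $w/2$ that begin with a one, for an integer $k\ge(1-\eta/3)w$. Let $K=\lfloor(1-\eta/4)n/w\rfloor$ and $M=n-Kw$. Encode the message by a binary code of length $kK$ and rate at least $1-\eta/3$. Map each group of $k$ bits to a block, and store
\[
s=0^M\,u_1u_2\cdots u_K .
\]
The redundancy is at most $\eta n$.

In a prefix of $u=u_1\cdots u_K$, the numbers of zeros and ones differ by at most $w/2$. In a substring of $u$ they differ by at most $w$. Let $c\ge1$ and $c+w<a\le c+M-w/2$. A substring of $s$ with composition $0^a1^c$ must start in the frame, and every prefix of $u$ of weight $c$ extends to exactly one such substring. So the multiplicity of $0^a1^c$ is $\alpha_c$, for each of at least $M/2$ values of $a$.

The decoder estimates $\alpha_c$ by a majority vote over these values. A wrong estimate requires at least $M/4$ altered multiplicities, and each error alters two. So $t$ errors cause at most $8t/M$ wrong estimates. Each block is the concatenation of the strings $1\,0^{\alpha_c-1}$ over its own $w/2$ values of $c$. Hence at most $8t/M$ blocks are wrong, and the binary code recovers the message whenever $t\le\kappa KM/8=\Omega(n^2)$.
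\end{proof}

\section{Conclusions and extensions}
We determined how many erroneous substring compositions can be corrected with a given redundancy. The answer is $\Theta(n)$ for almost all uncoded strings, $\Theta(n^2)$ at any fixed rate between zero and one, and $nr^{3/4}+n^{3/4}r^{5/4}$ in between, up to logarithmic factors. The change of exponent at $r=\sqrt n$ is the point at which it starts to pay to vary the density of ones along the string.

Several problems are left open. The logarithmic gap between Theorems~\ref{thm:lower} and~\ref{thm:upper} could be narrowed, and we do not know the best constant in Theorem~\ref{thm:all}. Neither Theorem~\ref{thm:all} nor Theorem~\ref{thm:lower} comes with an efficient decoder, and attaining the optimal tradeoff in polynomial time seems the most useful next step. Our arguments also discard exceptional strings. They therefore do not settle the conjecture of~\cite{ADMOP} on the largest number of strings with exactly the same compositions.

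\appendix
\section{Proof of Lemma~\ref{lem:ball}}\label{sec:app}
We use the following form of Talagrand's convex distance inequality~\cite{T}. If $f$ is convex and $K$-Lipschitz in the Euclidean norm, and $\xi$ is a uniform vector of signs, then for all $a$ and all $\tau>0$,
\[
\Pr(f(\xi)\le a)\,\Pr(f(\xi)\ge a+\tau)\le e^{-\tau^2/(16K^2)}.
\]

Put $G=V^{\mathsf T}V$ and $\theta=\|V\|_F^4/\|G\|_F^2$. We may assume $\theta\ge128$, since otherwise the claimed bound exceeds one. Define
\[
\Phi=\{\phi:\ \|\phi\|_\infty\le\mu L,\ \|V^{\mathsf T}\phi\|_2\le4\|G\|_F\},\qquad
f(\xi)=\max_{\phi\in\Phi}\,\langle y+V\xi,\phi\rangle .
\]
The function $f$ is convex and $4\|G\|_F$-Lipschitz, and $f(\xi)\le\mu L\|y+V\xi\|_1$.

Each of the following three events has probability at least $15/16$.
\begin{itemize}
\item $\|V\xi\|_\infty\le\mu L$, by Hoeffding's inequality and a union bound over the rows.
\item $\|G\xi\|_2\le4\|G\|_F$, by Markov's inequality, since $\EE\|G\xi\|_2^2=\|G\|_F^2$.
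\item $\|V\xi\|_2^2\ge\|V\|_F^2/2$, by Chebyshev's inequality, since $\|V\xi\|_2^2$ has mean $\|V\|_F^2$ and variance at most $2\|G\|_F^2$.
\end{itemize}
When all three occur, $\pm V\xi\in\Phi$, and so
\[
f(\xi)+f(-\xi)\ge\langle y+V\xi,V\xi\rangle+\langle y-V\xi,-V\xi\rangle=2\|V\xi\|_2^2\ge\|V\|_F^2 .
\]
As $\xi$ and $-\xi$ have the same distribution, $\Pr(f(\xi)\ge\|V\|_F^2/2)\ge1/3$. Talagrand's inequality with $a=\tau=\|V\|_F^2/4$ gives
\[
\Pr\bigl(f(\xi)\le\|V\|_F^2/4\bigr)\le3e^{-\theta/4096}.
\]
This event contains the one in the lemma. \qed

\end{document}
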